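# Gelfand–Shilov microellipticity from Cauchy's inequality at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello and Schulz proved that $\mathrm{WF}^\theta(u)\subset \mathrm{WF}^\theta(Pu)\cup\operatorname{Char}P$ for differential operators $P$ with polynomial coefficients and quasianalytic Gelfand–Shilov ultradistributions $u$. We give a short, self-contained proof for every $\theta\ge 1/2$. We maximize the modulus of the Gaussian transform of $u$ against an exponential weight, and apply Cauchy's inequality at the maximum point.

## 1. The theorem and what is new

### 1.1. Statement

Fix $\theta\ge 1/2$. The space $\mathcal S_\theta$ consists of the smooth functions on $\mathbb R^d$ for which

$$
\|f\|_A=\sup_{\alpha,\beta,y}\frac{|y^\alpha\partial^\beta f(y)|}{A^{|\alpha|+|\beta|}(\alpha!\,\beta!)^\theta}
$$

is finite for some $A>0$. Its dual $\mathcal S'_\theta$ consists of the linear forms $u$ satisfying $|\langle u,f\rangle|\le C_A\|f\|_A$ for every $A>0$. The pairing and the dot product are bilinear.

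Fix a complex symmetric $d\times d$ matrix $M$ with $\operatorname{Re}M$ positive definite. For $X=(x,\xi)\in\mathbb R^{2d}$, put

$$
\psi_X(y)=e^{-i\xi\cdot y-\frac12M(y-x)\cdot(y-x)},\qquad Vu(X)=\langle u,\psi_X\rangle .
$$

The global wave front set $\mathrm{WF}^\theta(u)\subset\mathbb R^{2d}\setminus\{0\}$ is defined as follows: $Z_0\notin\mathrm{WF}^\theta(u)$ if there are $C,\varepsilon>0$ such that

$$
|Vu(X)|\le Ce^{-\varepsilon|X|^{1/\theta}}
$$

on an open cone containing $Z_0$.

The usual choice is $M=I$. Allowing general $M$ covers every Fourier–Bros–Iagolnitzer (FBI) phase admitted in [2], as we check in §3.2. We therefore do not need to know that the wave front set is independent of the phase.

With $D=-i\partial$, let

$$
P=\sum_{|\alpha|+|\beta|\le m}c_{\alpha\beta}\,y^\beta D^\alpha,
\qquad
p_m(x,\xi)=\sum_{|\alpha|+|\beta|=m}c_{\alpha\beta}\,x^\beta\xi^\alpha ,
$$

where $c_{\alpha\beta}\in\mathbb C$, and let $\operatorname{Char}P=\{p_m=0\}$. The operator acts on $\mathcal S'_\theta$ by transposition.

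**Theorem 1.** For every $\theta\ge1/2$ and every $u\in\mathcal S'_\theta$,

$$
\mathrm{WF}^\theta(u)\subset\mathrm{WF}^\theta(Pu)\cup\operatorname{Char}P .
$$

### 1.2. Earlier work

The case $\theta=1/2$ is due to Hörmander [7]. Cappiello and Schulz [2] proved the theorem in the whole quasianalytic range $1/2\le\theta<1$. Their result microlocalizes a regularity theorem of Cappiello, Gramchev and Rodino [1] for globally elliptic operators. For later work on Gelfand–Shilov wave front sets and the microlocality inclusion, see Rodino and Wahlberg [10].

The proof in [2] follows Hörmander's outline, and I know of no simpler published proof of this theorem. It constructs an approximate solution of the adjoint equation in five steps:

1. Truncate a Neumann series at an order comparable to $|X|^2$, with derivative bounds uniform in that order.
2. Cut off the result in the complex domain.
3. Restore holomorphy using the weighted $L^2$ existence theorem for $\bar\partial$.
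4. Pair the corrected function with $Pu$, using a change-of-window estimate.
5. Estimate the error and all its derivatives.

In local and semiclassical analytic theory there is another standard route to elliptic regularity. One compares the operator with multiplication by a symbol in exponentially weighted $L^2$ spaces on the FBI side. See Sjöstrand [11] and Martinez [9], and Córdoba and Fefferman [3] for the unweighted comparison. That route requires a weighted integral estimate with a complex-deformed symbol, followed by a passage from integral to pointwise bounds. An account of the underlying FBI calculus is given in [6].

### 1.3. What is new

The contribution is the proof, which rests on the following pointwise estimate.

**Theorem 2.** There is $c>0$, depending only on $P$ and $M$, with the following property. If $u\in\mathcal S'_\theta$, $Z\in\mathbb R^{2d}\setminus\{0\}$ and $1\le r\le c\,|Z|^{1-m}|p_m(Z)|$, then

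$$
|Vu(Z)|\le \frac{2}{|p_m(Z)|}\max_{|X-Z|\le r}e^{-r|X-Z|}\,|V(Pu)(X)|
\;+\;e^{-r^2}\max_{|X-Z|\le 2r}|Vu(X)| . \tag{1}
$$

In a noncharacteristic direction, $r$ can be a small multiple of $|Z|$. The last term then has Gaussian decay, and Theorem 1 follows.

The proof of (1) uses Cauchy's inequality for derivatives of order at most $m$, and the existence of a maximum on a closed ball. It needs none of the five steps above, no $L^2$ theory, no inversion formula and no iteration. No result from the references is used.

Two classical ideas are behind the argument. Studying the derivatives of an entire function at a maximum point comes from Wiman–Valiron theory [5, 8]. Selecting a point by penalizing with a multiple of the distance is the device of Ekeland's variational principle [4].

## 2. The proof

We need two standard facts about pairing with Gaussians. They do not involve $P$, and we prove them from the definitions in §3.1.

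**Lemma 3.** Let $u\in\mathcal S'_\theta$.

(a) For every $\eta>0$ there is $C_\eta$ such that $|Vu(X)|\le C_\eta e^{\eta|X|^2}$ on $\mathbb R^{2d}$.

(b) For every $X=(x,\xi)$, the function $g_X(h)=\langle u,e^{h\cdot(y-x)}\psi_X\rangle$ is entire on $\mathbb C^d$, and $\partial^\alpha g_X(0)=\langle u,(y-x)^\alpha\psi_X\rangle$.

For $H=(a,b)\in\mathbb R^{2d}$, expanding the exponent of $\psi_{X+H}$ gives

$$
g_X(Ma-ib)=e^{\,ib\cdot x+\frac12Ma\cdot a}\;Vu(X+H). \tag{2}
$$

In particular, $Vu$ is continuous. The map $H\mapsto Ma-ib$ is a real linear isomorphism from $\mathbb R^{2d}$ onto $\mathbb C^d$, because $\operatorname{Re}M$ is invertible.

### Step 1. The operator is almost a multiplication

**Lemma 4.** There is $K>0$, depending only on $P$ and $M$, such that for $1\le r\le|Z|$ and $|X-Z|\le r$,

$$
|V(Pu)(X)-p_m(Z)\,Vu(X)|\le K\,r\,|Z|^{m-1}\max_{|Y-X|\le1/r}|Vu(Y)| .
$$

*Proof.* Put $t=y-x$. Differentiating the Gaussian gives ${}^tP\psi_X=q(X,t)\psi_X$, where

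$$
q(X,t)=\sum c_{\alpha\beta}\,(\xi-iMt+i\partial_t)^\alpha(x+t)^\beta .
$$

This is a polynomial in $(X,t)$ of degree at most $m$. Its homogeneous part of degree $m$ is $p_m(x+t,\xi-iMt)$. Writing $q=\sum_{|\alpha|\le m} q_\alpha(X)t^\alpha$, we therefore have

$$
\deg q_\alpha\le m-|\alpha|,\qquad \deg(q_0-p_m)\le m-1 .
$$

By Lemma 3(b),

$$
V(Pu)(X)-p_m(Z)Vu(X)=\bigl(q_0(X)-p_m(Z)\bigr)Vu(X)+\sum_{1\le|\alpha|\le m}q_\alpha(X)\,\partial^\alpha g_X(0). \tag{3}
$$

Below, $C$ depends only on $P$ and $M$. Since $|X-Z|\le r$, $r\ge 1$ and $1+|X|\le3|Z|$,

$$
|q_0(X)-p_m(Z)|\le Cr|Z|^{m-1},\qquad |q_\alpha(X)|\le C|Z|^{m-|\alpha|}.
$$

Let $S$ be the maximum in the statement. By (2), $|g_X|\le e^{\|M\|/2}S$ on the polydisc of radius $\kappa/r$ about $0$, where $\kappa>0$ depends only on $M$. Cauchy's inequality gives

$$
|\partial^\alpha g_X(0)|\le Cr^{|\alpha|}S\qquad(|\alpha|\le m).
$$

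Insert these bounds in (3), and use $r^{|\alpha|}|Z|^{m-|\alpha|}\le r|Z|^{m-1}$ for $|\alpha|\ge1$. ∎

### Step 2. Choose a maximum point

*Proof of Theorem 2.* Choose $0<c\le 1/(2eK)$ so small that $c|p_m(Z)|\le|Z|^m$ for all $Z\neq0$. The hypothesis then implies $1\le r\le|Z|$.

Let $X$ maximize the function

$$
Y\longmapsto e^{-r|Y-Z|}\,|Vu(Y)|
$$

on the ball $|Y-Z|\le2r$. Comparing with $Y=Z$ gives

$$
|Vu(Z)|\le e^{-r|X-Z|}\,|Vu(X)|. \tag{4}
$$

If $|X-Z|>r$, the right side of (4) is at most the second term of (1), and we are done.

Suppose that $|X-Z|\le r$. Every $Y$ with $|Y-X|\le1/r$ lies in the ball, so maximality and the triangle inequality give

$$
|Vu(Y)|\le e^{r|Y-X|}\,|Vu(X)|\le e\,|Vu(X)| .
$$

Lemma 4 now yields

$$
|V(Pu)(X)-p_m(Z)Vu(X)|\le eKr|Z|^{m-1}|Vu(X)|\le\tfrac12|p_m(Z)|\,|Vu(X)| .
$$

Hence $|Vu(X)|\le 2|V(Pu)(X)|/|p_m(Z)|$, and the right side of (4) is at most the first term of (1). ∎

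### Step 3. Take $r$ proportional to $|Z|$

*Proof of Theorem 1.* Let $Z_0\ne0$ lie outside $\mathrm{WF}^\theta(Pu)\cup\operatorname{Char}P$. There are an open cone $\Gamma\ni Z_0$ and $C,\varepsilon>0$ such that

$$
|V(Pu)(X)|\le Ce^{-\varepsilon|X|^{1/\theta}}\qquad(X\in\Gamma). \tag{5}
$$

Choose a smaller open cone $\Gamma'\ni Z_0$ and $0<\delta\le1/2$ such that

$$
\{X:|X-Z|\le\delta|Z|\}\subset\Gamma
\quad\text{and}\quad
\delta|Z|^m\le c|p_m(Z)|
\qquad(Z\in\Gamma'). \tag{6}
$$

For $Z\in\Gamma'$ with $|Z|\ge1/\delta$, apply (1) with $r=\delta|Z|$. In the first maximum we have $X\in\Gamma$ and $|X|\ge|Z|/2$. In the second we have $|X|\le2|Z|$. Thus (5) and Lemma 3(a), with $\eta=\delta^2/8$, give

$$
|Vu(Z)|\le C'|Z|^{-m}e^{-\varepsilon(|Z|/2)^{1/\theta}}+C'e^{-\delta^2|Z|^2/2}. \tag{7}
$$

Since $1/\theta\le2$, both terms are $O(e^{-\varepsilon'|Z|^{1/\theta}})$ for some $\varepsilon'>0$. For $|Z|\le1/\delta$, the function $Vu$ is bounded. Hence $Z_0\notin\mathrm{WF}^\theta(u)$. ∎

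## 3. The routine verifications

### 3.1. Proof of Lemma 3

For an entire function $f$ and $\lambda,\mu>0$, set

$$
N_{\lambda,\mu}(f)=\sup_{y\in\mathbb R^d,\;w\in\mathbb C^d}|f(y+w)|\,e^{\lambda|y|^2-\mu|w|^2}.
$$

Apply Cauchy's inequality with radius $\sqrt{\beta_j}$ in each variable with $\beta_j>0$. Since $\beta_j!\le\beta_j^{\beta_j}$, this gives

$$
|\partial^\beta f(y)|\le\beta!^{1/2}e^{\mu|\beta|}e^{-\lambda|y|^2}N_{\lambda,\mu}(f).
$$

The exponential series gives $|y^\alpha|e^{-\lambda|y|^2}\le(2\lambda)^{-|\alpha|/2}\alpha!^{1/2}$. As $\theta\ge1/2$, we obtain $\|f\|_A\le N_{\lambda,\mu}(f)$ for $A=\max(e^\mu,(2\lambda)^{-1/2})$. Therefore

$$
|\langle u,f\rangle|\le C_{\lambda,\mu}N_{\lambda,\mu}(f) \tag{8}
$$

whenever the right side is finite.

(a) Since $\operatorname{Re}M$ is positive definite, there are $\lambda_0,\mu_0>0$ such that

$$
|\psi_X(y+w)|\le\exp\bigl(|\xi||w|-\lambda_0|y-x|^2+\mu_0|w|^2\bigr).
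$$

We may assume $\eta\le\lambda_0$. Then

$$
\lambda_0|y-x|^2\ge\frac\eta2|y|^2-\eta|x|^2,\qquad |\xi||w|\le\eta|\xi|^2+\frac{|w|^2}{4\eta}.
$$

So $N_{\lambda,\mu}(\psi_X)\le e^{\eta|X|^2}$ for $\lambda=\eta/2$ and $\mu=\mu_0+1/(4\eta)$. Now apply (8).

(b) Fix $X$ and such a pair $\lambda,\mu$. For every $R>0$,

$$
\frac{R^{|\alpha|}}{\alpha!}\,|(y+w-x)^\alpha|\le e^{R\sqrt d\,|y+w-x|}\le C_R\,e^{\lambda|y|^2/2+|w|^2}.
$$

Hence $N_{\lambda/2,\mu+1}\bigl((y-x)^\alpha\psi_X\bigr)\le C_R'\,\alpha!\,R^{-|\alpha|}$. Since $R$ is arbitrary, the series

$$
e^{h\cdot(y-x)}\psi_X=\sum_\alpha\frac{h^\alpha}{\alpha!}(y-x)^\alpha\psi_X
$$

converges absolutely in this norm for every $h\in\mathbb C^d$. By (8), we may apply $u$ term by term. ∎

### 3.2. Agreement with the definition in [2]

The FBI phases in [2] are exactly those of the form

$$
\varphi(z,y)=Q(z)+Bz\cdot y+\tfrac i2My\cdot y,
$$

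with $Q$ a holomorphic quadratic form, $B$ invertible and $M$ as above. One sets

$$
T_\varphi u(z)=c_\varphi\langle u,e^{i\varphi(z,\cdot)}\rangle,\qquad
\Phi(z)=\max_{y\in\mathbb R^d}\bigl(-\operatorname{Im}\varphi(z,y)\bigr),
$$

where $c_\varphi>0$ is a constant. The wave front set is defined there by bounds $e^{-\Phi(z)}|T_\varphi u(z)|\le Ce^{-\varepsilon|z|^{1/\theta}}$ on open cones.

The point $X=(x,\xi)$ corresponds to $z$ through $\xi=-\partial_y\varphi(z,x)$, that is, $z=-B^{-1}(\xi+iMx)$. For this $z$, Taylor's formula at $y=x$ reads

$$
i\varphi(z,y)=i\varphi(z,x)-i\xi\cdot(y-x)-\tfrac12M(y-x)\cdot(y-x).
$$

It follows that $\Phi(z)=-\operatorname{Im}\varphi(z,x)$ and

$$
e^{-\Phi(z)}|T_\varphi u(z)|=c_\varphi|Vu(X)| .
$$

Since $X\mapsto z$ is a real linear isomorphism, the two definitions agree. Thus Theorem 1 contains the theorem of [2] for every admissible phase.

## 4. A sharper conclusion

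In deriving (7) we discarded the factor $e^{-r|X-Z|}$ in (1). Keeping it shows that, for $\theta>1/2$, nothing is lost in the exponent and $m$ powers of decay are gained.

**Corollary 5.** Let $\theta>1/2$, and assume only that $u\in\mathcal S'_{1/2}$. Suppose that (5) holds on an open cone $\Gamma$. Let $\Gamma'\subset\Gamma\setminus\operatorname{Char}P$ be a cone that is closed in $\mathbb R^{2d}\setminus\{0\}$. Then, with the same $\varepsilon$,

$$
|Vu(Z)|\le C'(1+|Z|)^{-m}e^{-\varepsilon|Z|^{1/\theta}}\qquad(Z\in\Gamma').
$$

*Proof.* By compactness of the unit vectors in $\Gamma'$, condition (6) holds for some $0<\delta\le1/2$. For large $Z\in\Gamma'$, apply Theorem 2 in $\mathcal S'_{1/2}$ with $r=\delta|Z|$.

On the ball $|X-Z|\le r$, the gradient of $\varepsilon|X|^{1/\theta}$ is $O(|Z|^{1/\theta-1})=o(r)$. For large $Z$ we therefore have, throughout this ball,

$$
e^{-r|X-Z|}\,e^{-\varepsilon|X|^{1/\theta}}\le e^{-\varepsilon|Z|^{1/\theta}} .
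$$

Together with (5) and (6), this gives the required bound for the first term of (1). The second term is $O(e^{-\delta^2|Z|^2/2})$, as in (7), which is smaller because $1/\theta<2$. ∎
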